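\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\def\CA{{\mathcal A}}
\def\CP{{\mathcal P}}
\def\CS{{\mathcal S}}
\def\CN{{\mathcal N}}
\def\GA{{\mathfrak A}}
\def\R{{\mathbb R}}
\renewcommand{\Re}{{\rm Re\,}}
\renewcommand{\Im}{{\rm Im\,}}
\newcommand{\sca}[2]{\langle#1,#2\rangle}
\newcommand{\ad}{{\rm ad}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{pf}{\noindent\textbf{Proof: }}{\hfill$\square$\medskip}
\numberwithin{equation}{section}

\title{Spectral instability for all groups of eigenvalues of non-selfadjoint anharmonic oscillators and elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an elliptic differential operator, either on $\R^d$ with polynomial coefficients or on a closed manifold with analytic coefficients, whose principal symbol $p$ omits a ray. We prove that the spectral projection of \emph{every} finite set of eigenvalues is exponentially large at high energy, unless a nontrivial compact set is invariant under the Hamilton flows of both $\Re p$ and $\Im p$. Eigenfunction expansions then diverge however their terms are ordered and grouped. This applies in any dimension to $-\Delta+V$ with a generic complex elliptic polynomial $V$. Imaginary parts of lower degree are also treated.
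\end{abstract}

\noindent\textbf{MSC Classification:} 35P10, 47A10, 81Q12, 81Q20.

\section{Introduction}
The eigenvalues of a non-selfadjoint operator $\CA$ with compact resolvent may move a long way under a small perturbation. This sensitivity is measured by the \emph{instability index} $\kappa(\lambda)=\|\Pi_\lambda\|$, where $\Pi_\lambda$ is the spectral projection of the eigenvalue $\lambda$, see \cite{AslDav}. More generally, for a finite nonempty set $S$ of eigenvalues, we put
\[
\Pi_S=\sum_{\lambda\in S}\Pi_\lambda,\qquad \kappa(S)=\|\Pi_S\|,\qquad
\Lambda(S)=\big\|\CA|_{{\rm Ran}\,\Pi_S}\big\|\ \geq\ \max_{\lambda\in S}|\lambda|.
\]
Large projections can cancel, as they do when two eigenvalues are about to collide. Many operators whose eigenfunctions form no basis still have a \emph{basis with parentheses}: the spectrum splits into finite sets $S_n$ such that $f=\sum_n\Pi_{S_n}f$ for all $f$, see \cite{Mar}. To know whether eigenfunction expansions can be used at all, one therefore needs $\kappa(S)$ for all $S$.

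For $-\frac{d^2}{dx^2}+e^{i\theta}|x|^m$, Davies \cite{Dav} proved that $\kappa(\lambda_n)$ has no polynomial bound. Davies and Kuijlaars \cite{DavKui} found its exponential rate for $m=2$. Henry obtained full asymptotic expansions for even $m$ \cite{Hen}, and the rate for the complex cubic oscillator \cite{Hen2}. Slower rates occur when the imaginary part of the potential is of lower order \cite{MSV}. For potentials such as $x^{2a}+ix^b$, Mityagin and Siegl \cite{MS} obtain stretched exponential growth along a subsequence.

These results concern single eigenvalues in dimension one. In higher dimension, the only comparable results we know are those of Viola \cite{Vio} on quadratic operators. The quasimodes of Dencker, Sj\"ostrand and Zworski \cite{DSZ} exist in any dimension, and quasimodes rule out Riesz bases of eigenfunctions \cite{KSTV}. But they do not force any spectral projection to be large (Remark \ref{remN}).\\

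Our purpose is to bound $\kappa(S)$ from below for all $S$, in any dimension, with no knowledge of the eigenvalues or the eigenfunctions. We start with the anharmonic oscillators
\[
\CA=-\Delta+V\qquad\textrm{on }L^2(\R^d),
\]
where $V$ is a complex polynomial of degree $m\geq2$ with leading form $V_m$. We assume
\begin{equation}\label{ell}
V_m(x)\notin\ ]-\infty,0]\ \textrm{ for }x\neq0,\qquad k:=\deg\Im V>\frac m2-1.
\end{equation}
Let $V_{\rm r}=\Re V_m$ and let $V_{\rm i}$ be the leading form of $\Im V$. By a \emph{trajectory} we mean a solution $x(t)\not\equiv0$, $t\in\R$, of $\ddot x=-\nabla V_{\rm r}(x)$. The dynamical assumption is
\begin{equation}\label{NT}
\begin{array}{ll}
\textrm{if }k=m:&\nabla V_{\rm i}\textrm{ vanishes identically on no trajectory;}\\
\textrm{if }k<m:&V_{\rm i}\textrm{ is constant on no trajectory.}
\end{array}
\end{equation}

\begin{theorem}\label{thA}
Assume (\ref{ell}) and (\ref{NT}), and let $\sigma=\frac{2k+2-m}{2m}$. There exists $c>0$ such that every finite nonempty set $S$ of eigenvalues of $\CA$ satisfies
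\begin{equation}\label{main}
\kappa(S)\geq c\exp\big(c\,\Lambda(S)^\sigma\big)\geq c\exp\Big(c\max_{\lambda\in S}|\lambda|^\sigma\Big).
\end{equation}
\end{theorem}
Multiple eigenvalues and Jordan blocks are allowed. Assumption (\ref{NT}) always holds if $d=1$. For $k=m$, it holds whenever $V_{\rm i}$ has no critical point except $0$, which is an open and dense condition. An example with $k<m$ is $V=\sum_j(x_j^4+ix_j^2)$. There the nonzero $x_j(t)$ are elliptic functions with $x_j^2\sim-\frac12(t-t_0)^{-2}$ at every pole, so $\sum x_j^2$ is not constant.

\begin{remark}
Let $V=\sum_je^{i\theta_j}x_j^m$, with $d\geq2$, $m$ even and $0\leq\theta_1<\theta_2\leq\dots\leq\theta_d<\pi/2$. The eigenvalues obtained by exciting only the first variable are simple, and their indices are a fixed multiple of the one-dimensional ones. If $\theta_1>0$, then \cite{Hen} shows that the exponent $\sigma$ is optimal. If $\theta_1=0$, then (\ref{NT}) fails on the first axis and these indices are bounded.
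\end{remark}

The case $k=m$ is an instance of a general result. Let $P$ be an operator of one of the following types.
\begin{itemize}
\item[(E)] $P=\sum_{|\alpha|/m+|\beta|/l\leq1}c_{\alpha\beta}\,x^\alpha D^\beta$ on $\R^d$, with integers $m,l\geq1$. Its principal symbol $p$ consists of the terms with $|\alpha|/m+|\beta|/l=1$, and $\sigma=1/m+1/l$.
\item[(M)] $P$ is a differential operator of order $m\geq1$ with analytic coefficients on a closed real-analytic manifold. Its principal symbol is $p$, and $\sigma=1/m$.
\end{itemize}
We assume that, away from the origin (respectively the zero section), $p$ takes no value on some closed ray issued from $0$. Then $P$ has compact resolvent, and we define $\kappa(S)$ and $\Lambda(S)$ as above. A nonempty compact subset of phase space is called \emph{trapped} if it is invariant under the flows of both Hamilton fields $H_{\Re p}$ and $H_{\Im p}$.

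\begin{theorem}\label{thB}
{\rm(i)} If every trapped set is contained in $p^{-1}(0)$, then (\ref{main}) holds, with some $c>0$, for all finite nonempty sets $S$ of eigenvalues of $P$.

{\rm(ii)} Let $\Sigma$ be a closed sector with vertex $0$ such that no level set $p^{-1}(\omega)$, $\omega\in\Sigma\setminus\{0\}$, contains a trapped set. Then $\kappa(\lambda)\geq c\exp(c|\lambda|^\sigma)$, with some $c>0$, for all semisimple eigenvalues $\lambda\in\Sigma$.
\end{theorem}
The assumption of (ii) holds if, at each point of these level sets, some iterated Poisson bracket of $\Re p$ and $\Im p$ is nonzero. For $-\Delta+V$ with $k=m$, it holds in every closed sector avoiding $]0,+\infty[$, even when (\ref{NT}) fails. Part (i) applies to $-{\rm div}\,((1+i\gamma)\nabla)$ on any closed analytic Riemannian manifold, if $\gamma$ is real, analytic and has finitely many critical points.

\begin{remark}\label{remN}
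Let $a_1,a_2$ be the annihilation operators on $\R^2$, $N=a_1^*a_1+a_2^*a_2$ and $P=N+\frac12a_1^*a_2$. Then $\{\Re p,\Im p\}\neq0$ almost everywhere, so $P$ has exponentially accurate quasimodes. Yet $a_1^*a_2$ is nilpotent on each eigenspace of $N$, so $\kappa(S)=1$ for all $S$. Here the spheres of phase space are trapped. Thus (i) cannot follow from the local bracket condition of \cite{DSZ}.
\end{remark}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thA} or \ref{thB}(i), let $(S_n)$ be any sequence of distinct finite nonempty sets of eigenvalues. Then $\sup_n\|\Pi_{S_n}f\|_{L^2}=+\infty$ for all $f$ in a dense $G_\delta$ subset of $\CS(\R^d)$ (of $C^\infty$ in case (M)). In particular, there is no basis with parentheses.
\end{corollary}

The proofs are by contradiction and give no value for $c$. They rest on the spectral radius of $\Pi e^{F}\Pi$, viewed as a function of a weight $F$. Its logarithm is plurisubharmonic, and it is invariant under the evolution in complex time. If $\|\Pi\|$ is subexponential, we deduce from these two facts an invariance under the two real flows. The argument was suggested by the Holmgren--Bony propagation of supports for complex vector fields \cite{Bony}.

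Section \ref{sAbs} proves an abstract form of this principle. Section \ref{sOsc} contains the proofs of Theorem \ref{thA} and of Theorem \ref{thB} in case (E). Case (M) and Corollary \ref{cor} are treated in Section \ref{sExp}.

\section{Instability and invariant sets}\label{sAbs}
In this section $\hbar$ runs through a sequence tending to $0$. Operators depend on $\hbar$, and estimates are required only for small $\hbar$.

\subsection{Almost commuting operators}
Let $(Y_j)_{j\in J}$ be selfadjoint contractions on a Hilbert space. Each index has a fixed integer \emph{degree} $d_j\geq1$. For a word $w=(j_1,\dots,j_n)$, possibly empty, put $Y_w=Y_{j_1}\cdots Y_{j_n}$ and $|w|=\sum d_{j_i}$. For $0\leq r\leq1$, define
\[
\|F\|_r=\inf\Big\{\sum|c_w|e^{r|w|}\ :\ F=\sum c_wY_w\Big\}\in[0,+\infty].
\]
This norm is submultiplicative and countably subadditive, and $\|F\|\leq\|F\|_r=\|F^*\|_r$. Let $\GA_r$ be the algebra of families $F$ with $\|F\|_r=\mathcal O(1)$, and let $\GA=\bigcup_{r>0}\GA_r$. We assume that, uniformly in $j,j'$ and $r\in[0,1]$,
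\begin{equation}\label{hyp}
\|[Y_j,Y_{j'}]\|_r\leq C_0\hbar\,d_jd_{j'}\,e^{r(d_j+d_{j'})}.
\end{equation}
By the Leibniz rule the same bound holds for words. Hence, for $r<r_1,r_2\leq1$,
\begin{equation}\label{comm}
\|[F,G]\|_r\leq\frac{C_0\hbar}{(r_1-r)(r_2-r)}\|F\|_{r_1}\|G\|_{r_2}.
\end{equation}
As in the Cauchy--Kovalevskaya theorem, we apply (\ref{comm}) $j$ times, lowering the index from $3r/4$ to $r/2$ in equal steps. This gives
\[
\frac1{j!}\|\ad_F^jG\|_{r/2}\leq\vartheta^j\|G\|_r,\qquad\vartheta=16eC_0r^{-2}\hbar\|F\|_r.
\]
So if $\vartheta\leq1/2$, then for all $n\geq0$,
\begin{equation}\label{conj}
\Big\|e^FGe^{-F}-\sum_{j<n}\frac1{j!}\ad_F^jG\Big\|_{r/2}\leq2\vartheta^n\|G\|_r.
\end{equation}

Bounded families, modulo those which tend to $0$ in norm, form a $C^*$-algebra. By (\ref{comm}), the closure of the image of $\GA$ is a commutative unital $C^*$-subalgebra. We identify it with $C(K)$, where $K$ is its compact space of characters, and write $\hat F$ for the function associated with $F$. Truncating the series shows that $\GA_1$ has dense image.

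Fix $T=T_1+iT_2\in\GA_1$, with $T_1,T_2$ selfadjoint, and let
\[
\alpha_j^sF=e^{isT_j/\hbar}Fe^{-isT_j/\hbar},\qquad s\in\R,\quad j=1,2.
\]
By (\ref{conj}), these isometric automorphisms map $\GA_1$ into $\GA_{1/2}$ for small $s$. They therefore preserve $C(K)$ for all $s$, and define groups of homeomorphisms $\phi_j^s$ of $K$ by $\widehat{\alpha_j^sF}=\hat F\circ\phi_j^s$. For $F\in\GA$, the derivative of $\hat F\circ\phi_j^s$ at $s=0$ is the function associated with $\frac i\hbar[T_j,F]$.

\begin{theorem}\label{thC}
Let $\Pi\neq0$ be projections of finite rank, not necessarily orthogonal, which commute with $T$. Let $E={\rm Ran}\,\Pi$. Assume that
\[
\hbar\log\|\Pi\|\to0\qquad\textrm{and}\qquad\|T|_E\|\to\rho.
\]
Then there is a nonempty compact set $D\subset K$, invariant under $\phi_1$ and $\phi_2$, such that $\max_D|\hat T|=\rho$.
\end{theorem}
For the proof, we choose $L=L(\hbar)\to+\infty$ with $\log\|\Pi\|=o(L)$ and $\hbar L\to0$, and we put
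\[
K_0=\{|\hat T|\leq\rho\},\qquad\mu(F)=\max_{K_0}\Re\hat F.
\]

\subsection{Estimates on the range of the projection}
\begin{lemma}\label{lpow}
If $\|[B,B^*]\|\leq\eta$ and $\|v\|=1$, then $\|B^nv\|^{2/n}\geq\|Bv\|^2-n\eta$ for all $n\geq1$.
\end{lemma}
\begin{pf}
We may assume $\|Bv\|^2>n\eta$. For any $u$,
\[
\|Bu\|^4\leq\|u\|^2\|B^*Bu\|^2\leq\|u\|^2\big(\|B^2u\|^2+\eta\|Bu\|^2\big).
\]
So the ratios $\|B^{j+1}v\|^2/\|B^jv\|^2$ drop by at most $\eta$ at each step. Multiply the first $n$ of them.
\end{pf}

\begin{lemma}\label{lup}
The set $K_0$ is nonempty, and $\|e^{LF}|_E\|\leq e^{L(\mu(F)+o(1))}$ for all $F\in\GA$.
\end{lemma}
\begin{pf}
Let $F\in\GA_r$. For $0\leq s\leq L$, the space $E_s=e^{sF}E$ is invariant under $B_s=e^{sF}Te^{-sF}$. By (\ref{conj}) and (\ref{comm}), uniformly in $s$,
\[
\|B_s-T\|_{r/2}=\mathcal O(\hbar L),\qquad\|[B_s,B_s^*]\|=\mathcal O(\hbar).
\]
Since $\|B_s^n|_{E_s}\|\leq e^{2L\|F\|}\|T|_E\|^n$, Lemma \ref{lpow} gives
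\[
\|B_s|_{E_s}\|^2\leq e^{4L\|F\|/n}\|T|_E\|^2+Cn\hbar.
\]
Taking $n=\lceil(L/\hbar)^{1/2}\rceil$, we get $\|B_s|_{E_s}\|\leq\rho+o(1)$.

Choose any $s=s(\hbar)\in[0,L]$ and any unit vectors $u\in E_s$. For each fixed $j$ we then have $\|T^ju\|\leq\rho^j+o(1)$. The limit of $G\mapsto\sca{Gu}{u}$ along a free ultrafilter is a state on $C(K)$, that is, a probability measure $\nu$. It satisfies $\int|\hat T|^{2j}d\nu\leq\rho^{2j}$ for all $j$, so it is carried by $K_0$. Hence $K_0\neq\emptyset$, and $\Re\sca{Fu}{u}\leq\mu(F)+o(1)$ uniformly in $s$ and $u$.

Finally, for $v\in E\setminus\{0\}$ we have $\frac d{ds}\log\|e^{sF}v\|=\Re\sca{Fu}{u}$ with $u=e^{sF}v/\|e^{sF}v\|$. We integrate over $[0,L]$.
\end{pf}

\subsection{Estimates on the spectral radius}
Let $\CN_c$ be the set of families of operators $N$ on $E$ with $\|N\|\leq e^{-c/\hbar}$, and let $\CN=\bigcup_{c>0}\CN_c$. For $F\in\GA$ and $N\in\CN$, define
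\[
\beta(F,N)=\limsup_{\hbar\to0}\frac1L\log{\rm spr}\big(\Pi e^{LF}|_E+N\big),
\]
where spr is the spectral radius. By Lemma \ref{lup} and the choice of $L$,
\begin{equation}\label{beta}
\beta(F,N)\leq\mu(F),\qquad\beta(0,0)=0.
\end{equation}

By Vesentini's theorem, $\log{\rm spr}$ of a holomorphic matrix function is subharmonic or identically $-\infty$ (\cite{Ran}, Theorem 6.4.2). Let $v$ be the upper limit of a sequence of such functions which is locally uniformly bounded above. By Fatou's lemma, $v$ is bounded by its integral against harmonic measure on any rectangle, half disk or quarter disk. The Phragm\'en--Lindel\"of theorems therefore hold for $v$, with their usual proofs. We use them on strips and in the following form.
\begin{itemize}
\item[(PL)] Suppose that $v(z)\leq C(1+|z|)$ for $\Re z\geq0$, that $v\leq b_0$ on $i\R$, and that $v(M)\leq aM+b$ for $M\geq0$. Then $v(z)\leq a\Re z+b_0$ for $\Re z\geq0$.
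\end{itemize}
Indeed, $v-a\Re z$ is bounded above in each of the two quadrants, hence at most $b_0$ in the half-plane.

The next lemma is the main step. It shows that the growth rate of $\beta$ in a real direction depends neither on the index $r$ nor on the exponent $c$. This will compensate for the losses caused by complex time.

\begin{lemma}\label{lkey}
Let $G=G^*\in\GA$ and $a,b\in\R$. Assume that $\beta(MG+F,N)\leq aM+b$ whenever $M\geq0$, $\|F\|_1\leq1$ and $N\in\CN_1$. Then
\begin{equation}\label{slope}
\beta(MG+F,N)\leq aM+\mu(F)\qquad\textrm{for all }M\geq0,\ F\in\GA,\ N\in\CN.
\end{equation}
\end{lemma}
\begin{pf}
Fix $F$ and $N$. Choose a small $\eta>0$ such that $N\in\CN_{2\eta}$ and $F=\sum c_wY_w$ with $\sum|c_w|e^{2\eta|w|}=\mathcal O(1)$. Consider the holomorphic families
\[
F_\zeta=\sum e^{-\zeta(1+|w|)}c_wY_w,\qquad N_\zeta=e^{-\zeta/\hbar}N.
\]
For $\Re\zeta\geq-\eta$, the norm $\|F_\zeta\|_\eta$ is uniformly bounded and $N_\zeta\in\CN_\eta$. If $\nu$ is a large constant and $\Re\zeta=\nu$, then $\|F_\zeta\|_1\leq1$ and $N_\zeta\in\CN_1$.

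Put $u(z,\zeta)=\beta(zG+F_\zeta,N_\zeta)$. On complex lines, it is a function of the kind just discussed. As $\hat G$ is real, (\ref{beta}) gives
\[
u(z,\zeta)\leq C_1(1+\Re z),\qquad\Re z\geq0,\quad\Re\zeta\geq-\eta.
\]
For $\Re\zeta=\nu$, the assumption and (PL) improve this to $u(z,\zeta)\leq a\Re z+C_1$.

Now fix $M\geq0$ and set $z(\zeta)=M(1+\zeta/\eta)$. The function $u(z(\zeta),\zeta)-a\Re z(\zeta)$ is bounded above on the strip $-\eta\leq\Re\zeta\leq\nu$. It is at most $C_1$ on the right edge, and also on the left edge, where $\Re z=0$. At $\zeta=0$ we obtain $u(M,0)\leq aM+C_1$.

Finally, $u(iy,0)\leq\mu(F)$ for real $y$ by (\ref{beta}). A second application of (PL) gives (\ref{slope}).
\end{pf}

For $G=G^*\in\GA$, let $q(G)$ be the least $a$ for which (\ref{slope}) holds. By (\ref{beta}) we have $-\mu(-G)\leq q(G)\leq\mu(G)$; for the lower bound take $M=1$, $F=-G$ and $N=0$. Replacing $F$ by $MG'+F$ in (\ref{slope}) gives
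\begin{equation}\label{lip}
q(G+G')\leq q(G)+\mu(G').
\end{equation}
Thus $q(G)$ depends only on $\hat G$, and $q$ extends to a Lipschitz function on $C(K,\R)$. It satisfies $q(0)=0$, and $q(g+t)=q(g)+t$ for $t\in\R$.

\begin{lemma}\label{linv}
We have $q(g\circ\phi_j^s)=q(g)$ for all $g\in C(K,\R)$, $s\in\R$ and $j=1,2$.
\end{lemma}
\begin{pf}
We treat $j=1$; for $j=2$, replace $T$ by $-iT$. Let $G=G^*\in\GA_{1/2}$ and $U=e^{isT/\hbar}$, where $|s|\leq s_0$ and $s_0$ is small and depends only on $T$ and $C_0$. By (\ref{conj}), $UGU^{-1}\in\GA$ and
\[
UGU^{-1}-\alpha_1^sG=-\frac s\hbar[T_2,G]+\mathcal O\big(s^2\|G\|_{1/2}\big).
\]
The commutator is skew-adjoint. So $\mu(UGU^{-1}-\alpha_1^sG)\leq Cs^2$, where $C$ depends on $G$ only through a bound for $\|G\|_{1/2}$.

Let $\|F\|_1\leq1$ and $N\in\CN_1$. Then $\|UFU^{-1}\|_{1/2}\leq2$. Also $UNU^{-1}\in\CN_{1/2}$, because $\|U^{\pm1}\|\leq e^{s_0\|T\|/\hbar}$. Since $U$ commutes with $\Pi$ and similar operators have the same spectral radius,
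\[
\beta(MG+F,N)=\beta\big(MUGU^{-1}+UFU^{-1},UNU^{-1}\big)\leq M\big(q(\alpha_1^sG)+Cs^2\big)+2.
\]
The inequality is (\ref{slope}) for the weight $\alpha_1^sG$. Lemma \ref{lkey} now yields $q(G)\leq q(\alpha_1^sG)+Cs^2$.

For $G=G^*\in\GA_1$, we apply this to the families $\alpha_1^tG$, which are bounded in $\GA_{1/2}$ for $|t|\leq s_0/2$. We get $|q(\alpha_1^tG)-q(\alpha_1^{t'}G)|\leq C|t-t'|^2$, so $q(\alpha_1^tG)$ is constant on this interval. Density and the group property finish the proof.
\end{pf}

\subsection{Proof of Theorem \ref{thC}}
Call a closed set $K'\subset K$ a \emph{carrier} if $q(g+g')\leq q(g)$ for all $g$ and all $g'$ with $g'\leq0$ on $K'$. By (\ref{lip}), $K_0$ is a carrier. By Lemma \ref{linv}, so is $\phi(K_0)$ for every $\phi$ in the group generated by the two flows.

The intersection of two carriers $K_1,K_2$ is a carrier. Indeed, let $g'\leq0$ on $K_1\cap K_2$. Tietze's theorem gives a continuous $g_1$ equal to $0$ on $K_1$ and to $\max(g',0)$ on $K_2$. Then $q(g+g')\leq q(g+g_1)\leq q(g)$. By compactness and the continuity of $q$, every intersection of carriers is a carrier.

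In particular, the invariant set $D=\bigcap_\phi\phi(K_0)$ is a carrier. It is nonempty since $q(1)>q(0)$, and
\begin{equation}\label{qD}
q(g)\leq\max_Dg.
\end{equation}

It remains to prove that $\max_D|\hat T|\geq\theta$ whenever $0<\theta<\rho$. Take $\theta'\in\,]\theta,\rho[$. By Lemma \ref{lpow}, $\|T^n|_E\|\geq\theta'^{\,n}$ for $n=\lfloor\delta/\hbar\rfloor$, if $\delta>0$ is small. If $T|_E$ has no eigenvalue of modulus at least $\theta$, Cauchy's formula gives
\[
\theta'^{\,n}\leq\theta^{n+1}\max_{|\lambda|=\theta}\|(T|_E-\lambda)^{-1}\|.
\]
So in either case there are a constant $c>0$, numbers $\lambda$ with $\theta\leq|\lambda|\leq\|T\|$, and unit vectors $v\in E$ such that $\|(T-\lambda)v\|\leq e^{-2c/\hbar}$.

Put $F=(|\lambda|/\lambda)T$. The vector $e^{LF}v-e^{L|\lambda|}v$ lies in $E$ and has norm at most $Le^{L\|T\|}e^{-2c/\hbar}\leq e^{-c/\hbar}$. Hence $e^{L|\lambda|}$ is an eigenvalue of $\Pi e^{LF}|_E+N$ for some $N\in\CN_c$ of rank at most one. Writing $F=\Re F+i\,\Im F$ and using (\ref{slope}) and (\ref{qD}), we conclude that
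\[
\theta\leq\beta(F,N)\leq q(\Re F)\leq\max_D|\hat T|.
\]
This proves Theorem \ref{thC}.\hfill$\square$

\section{Instability of anharmonic oscillators}\label{sOsc}
We now apply Theorem \ref{thC} to resolvents of operators of type (E).

\subsection{The algebra of the resolvent}\label{pAlg}
Let $h\to0$ and $(X_1,\dots,X_{2d})=(x,hD)$. Give weight $1/m$ to $x_j$ and $1/l$ to $hD_j$. A \emph{monomial} is a product of the $X_i$, possibly empty, of total weight at most $1$. Let $\CP_1$ be the space of linear combinations of monomials whose coefficients converge as $h\to0$. Let $\CP_2$ be the span of the products of two elements of $\CP_1$. Each element of $\CP_2$ has a limiting symbol, which is a polynomial on $\R^{2d}$.

A product of the $X_i$ of weight at most $2-1/m-1/l$ splits into two monomials: cut it after its longest initial segment of weight at most $1$. Hence
\[
\tfrac ih[\CP_1,\CP_1]\subset\CP_2,
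\]
and the symbol of such a commutator is the Poisson bracket.

Let $A,B\in\CP_1$ be formally selfadjoint, with symbols $a,b$. Let $\varepsilon>0$ satisfy either $\varepsilon\equiv1$ or $\varepsilon\to0$, and write $\varepsilon_0=\lim\varepsilon$. Put
\[
Q=\varepsilon^{-1}A+iB,\qquad\hbar=h/\varepsilon.
\]
We assume that $\hbar\to0$, that $Q$ and $Q^*$ are bijections of $\CS(\R^d)$, and that for all monomials $W$,
\begin{equation}\label{apriori}
\|Wu\|\leq C\min(\|Qu\|,\|Q^*u\|),\qquad u\in\CS(\R^d).
\end{equation}
Let $R=Q^{-1}$. Below, $R'$ and $R''$ stand for $R$ or $R^*$, and $Q'$, $Q''$ for their inverses. As generators $Y_j$, all of degree $1$, we take the real and imaginary parts of the finitely many bounded operators $WR'$, with $W$ a monomial, divided by a constant. Then $UR'$ and $R'U$ lie in $\GA_1$ for $U\in\CP_1$. Hence $R'UR''\in\GA_1$ for $U\in\CP_2$.

\begin{lemma}\label{lalg}
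These generators satisfy (\ref{hyp}).
\end{lemma}
\begin{pf}
We compute on $\CS(\R^d)$. For $W,W'\in\CP_1$, the operators $[W,W']$, $[Q',W]$ and $[Q',Q'']$ belong to $\hbar\CP_2$. Moreover,
\begin{equation}\label{ids}
[W,R']=R'[Q',W]R',\qquad[R',R'']=R'R''[Q',Q'']R''R'.
\end{equation}
In particular,
\begin{equation}\label{rec}
WW'R'R''=(WR')(W'R'')+(WR')\,[Q',W']R'R''.
\end{equation}
Let $Z$ be the finite column of the operators $WW'R'R''$, with $W,W'$ monomials. Then (\ref{rec}) reads $Z=Z_0+\hbar\Gamma Z$, where $Z_0$ and the matrix $\Gamma$ have entries in $\GA_1$. A Neumann series shows that $Z$ has entries in $\GA_1$. Thus $UR'R''\in\GA_1$ for all $U\in\CP_2$.

Now, for $W,W'\in\CP_1$,
\begin{align*}
[WR',W'R'']&=WW'[R',R'']+[W,W']R''R'-W[W',R']R''+W'[W,R'']R',\\
[WR',R''W']&=W[R',R'']W'+R''[W,W']R'-WR''[W',R']+[W,R'']W'R'.
\end{align*}
After inserting (\ref{ids}), each term is $\hbar$ times a product of operators already known to lie in $\GA_1$. As there are finitely many generators, (\ref{hyp}) follows.
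\end{pf}

\subsection{The classical flows}\label{pFlow}
We take $T=R-\tau$, where $\tau$ is a convergent sequence of scalars. The flows $\phi_1,\phi_2$ do not depend on $\tau$. On the space of points $(X,\eta)\in\R^{2d}\times\R$, put
\[
\zeta=\eta+ib(X),\qquad\Xi_1=H_a,\qquad\Xi_2=\varepsilon_0H_b-(H_ab)\,\partial_\eta.
\]

\begin{lemma}\label{lflow}
There is a continuous map $\pi$ from $\{\hat R\neq0\}\subset K$ into $\{a(X)=\varepsilon_0\eta\}$ such that $\zeta\circ\pi=1/\hat R$. If $D\subset K$ is compact and invariant under $\phi_1$ and $\phi_2$, then $\tilde D=\pi(D\cap\{\hat R\neq0\})$ is closed. It contains every integral curve of $\Xi_1$ or $\Xi_2$ that meets it.
\end{lemma}
\begin{pf}
Let $\chi\in K$ be a character with $\chi(R)\neq0$. By (\ref{rec}),
\[
\chi(WW'R'R'')=\chi(WR')\chi(W'R'').
\]
Comparing the pairs $(W,1)$ and $(1,W)$ shows that $\psi(W)=\chi(WR')/\chi(R')$ does not depend on $R'$. Comparing $(W,W')$ and $(WW',1)$ shows that $\psi(WW')=\psi(W)\psi(W')$ when $WW'$ is a monomial. Also $\chi(R'W)=\chi(R')\psi(W)$, because $(R'W)R=R'(WR)$.

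The numbers $\psi(X_i)=\chi(R^*X_iR)/|\chi(R)|^2$ are real, and define a point $X\in\R^{2d}$. For $U\in\CP_2$ with symbol $u$, we obtain
\begin{equation}\label{symb}
\chi(R'UR'')=u(X)\chi(R')\chi(R'').
\end{equation}
Put $\eta=\Re(1/\chi(R))$ and $\pi(\chi)=(X,\eta)$. The identities $2R^*AR=\varepsilon(R^*+R)$ and $2iR^*BR=R^*-R$ give $a(X)=\varepsilon_0\eta$ and $\zeta=1/\chi(R)$.

Let $\delta_j$ be the derivative along $\phi_j$. Then $\delta=\delta_1+i\delta_2$ corresponds to $\frac i\hbar[R,\cdot]$, so $\delta\zeta=0$. We have
\[
\tfrac i\hbar[R,X_jR]=-R\,\tfrac ih[A+i\varepsilon B,X_j]\,R^2.
\]
By (\ref{symb}), this gives $\delta X_j=-\zeta^{-2}(H_a+i\varepsilon_0H_b)X_j$. Then $\delta\eta=-i\delta b=i\zeta^{-2}H_ab$. So the curves $s\mapsto\pi(\phi_j^s\chi)$ have velocities $v_1,v_2$ at $s=0$ which satisfy
\[
v_1+iv_2=-\zeta^{-2}(\Xi_1+i\Xi_2).
\]
In particular, $\Xi_1$ and $\Xi_2$ are real linear combinations of $v_1$ and $v_2$.

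The set $\tilde D$ is closed, because $|\hat R|$ is bounded below on the preimage of any bounded set. We now use Bony's theorem (\cite{Bony}, Th\'eor\`eme 2.1): a closed set contains every integral curve of a locally Lipschitz field that meets it, provided the field is orthogonal to all its exterior normals. An exterior normal at a point of the set is the radius, at that point, of an open ball which is disjoint from the set and has the point on its boundary. For $\chi\in D$, the two curves above stay in $\tilde D$ for small $s$ of either sign. So every exterior normal at $\pi(\chi)$ is orthogonal to $v_1$ and $v_2$, hence to $\Xi_1$ and $\Xi_2$.
\end{pf}

\subsection{Proof of Theorem \ref{thB} in case (E)}\label{pB}
For large $\Lambda$, the unitary dilation $x\mapsto\Lambda^{1/m}x$ turns $\Lambda^{-1}P$ into an operator $P_h\in\CP_1$ with symbol $p$, where $h=\Lambda^{-1/m-1/l}$. Fix $z$ on the omitted ray with $|z|=2$. Then $|p-z|$ is comparable to the order function $\varpi=1+|x|^m+|\xi|^l$. By the elliptic calculus (\cite{DimSjo}, Chapters 7 and 8), $(P_h-z)^{-1}$ exists for small $h$ and has a symbol bounded in $S(1/\varpi)$.

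Hence $Q=P_h-z$ satisfies the assumptions of Section \ref{pAlg} with $\varepsilon=1$. It also follows that $P$ has compact resolvent. By iteration, its root vectors lie in $\CS(\R^d)$ and its resolvents preserve $\CS(\R^d)$. In Lemma \ref{lflow} we now have $\zeta=p(X)-z$ on the image of $\pi$. If $D$ is nonempty and $\hat R$ does not vanish on it, the projection of $\tilde D$ to $\R^{2d}$ is therefore a trapped set.

(i) Suppose that (\ref{main}) fails for every $c$. Since $\kappa\geq1$, there is a sequence of sets $S$ with $\Lambda=\Lambda(S)\to+\infty$ and $\log\kappa(S)=o(\Lambda^\sigma)$. Let $\Pi$ be the dilated projection and $E$ its range. Then $h\log\|\Pi\|\to0$ and $\|P_h|_E\|=1$. Take
\[
T=R+\bar z/3=-\tfrac13(1-\bar zP_h)(P_h-z)^{-1}.
\]
For $u\in E$,
\[
\|(1-\bar zP_h)u\|^2-\|(P_h-z)u\|^2=3\big(\|P_hu\|^2-\|u\|^2\big),
\]
so $\|T|_E\|=1/3$. Theorem \ref{thC} gives an invariant set $D$ with $\max_D|\hat T|=1/3$. On it $\hat R\neq0$, since $|\bar z/3|=2/3$. By the scalar version of the last identity, the corresponding trapped set satisfies $\max|p|=1$. This contradicts the assumption.

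(ii) If the conclusion fails, there are semisimple eigenvalues $\lambda\in\Sigma$ with $\Lambda=|\lambda|\to+\infty$, $\log\kappa(\lambda)=o(\Lambda^\sigma)$ and $\lambda/\Lambda\to\omega\in\Sigma$. Take $T=R-(\lambda/\Lambda-z)^{-1}$, which vanishes on $E$. Theorem \ref{thC} with $\rho=0$ gives a nonempty invariant set on which $\hat R=(\omega-z)^{-1}$. So $p^{-1}(\omega)$ contains a trapped set, a contradiction.\hfill$\square$

\subsection{Proof of Theorem \ref{thA}}
By (\ref{ell}), $\CA$ is of type (E) with $l=2$, and $p=|\xi|^2+V_m$ omits $]-\infty,0]$.

\medskip\noindent\emph{The case $k=m$.} The flow of $H_{\Im p}$ is $(x,\xi)\mapsto(x,\xi-s\nabla V_{\rm i}(x))$. So $\nabla V_{\rm i}=0$ on any trapped set. Up to a change of time, the flow of $H_{\Re p}$ is that of $\ddot x=-\nabla V_{\rm r}(x)$. By (\ref{NT}), the only trapped set is the origin, and Theorem \ref{thB}(i) applies. Without (\ref{NT}), Euler's identity still gives $\Im p=0$ on trapped sets, which proves the claim about sectors in the introduction.

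\medskip\noindent\emph{The case $k<m$.} Here $V_{\rm r}>0$ outside the origin. Suppose again that $\Lambda(S)\to+\infty$ and $\log\kappa(S)=o(\Lambda(S)^\sigma)$. This time we dilate with
\[
\Lambda=\max\{\Re\sca{\CA v}{v}\ :\ v\in{\rm Ran}\,\Pi_S,\ \|v\|=1\}.
\]
We have $|\Im V|\leq\Re V+C$, and the norm of an operator is at most twice its numerical radius. Hence $\Lambda\leq\Lambda(S)\leq4\Lambda+C$. The dilated operator is
\[
P_h=A_0+i\varepsilon B_0,\qquad\varepsilon=\Lambda^{k/m-1},
\]
where $A_0,B_0\in\CP_1$ are formally selfadjoint with symbols $|\xi|^2+V_{\rm r}$ and $V_{\rm i}$. Then $\hbar=h/\varepsilon=\Lambda^{-\sigma}$, so $\hbar\to0$ and $\hbar\log\|\Pi\|\to0$.

With constants $M_0,M>0$ to be chosen, put
\[
A=A_0-1-\varepsilon M,\qquad B=B_0-M_0,\qquad Q=\varepsilon^{-1}A+iB.
\]
By the ellipticity of $A_0$, the norms $\|B_0u\|$ and $\|Wu\|$, for $W$ a monomial, are at most $C_2(\|Au\|+\|u\|)$ once $\varepsilon M\leq1$. The constant $C_2$ does not depend on $M$. We take
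\[
M_0=2C_2+2,\qquad M>M_0+\max\{|V_{\rm i}(x)|:V_{\rm r}(x)\leq1\}.
\]
Since $\|(\varepsilon^{-1}A\pm iM_0)u\|\geq\frac1{2\varepsilon}\|Au\|+\frac{M_0}2\|u\|$, we have for small $\varepsilon$
\begin{equation}\label{Qlow}
\min(\|Qu\|,\|Q^*u\|)\geq\frac1{4\varepsilon}\|Au\|+\|u\|.
\end{equation}
This gives (\ref{apriori}). The operator $\varepsilon Q$ is $P_h$ minus a scalar, which by (\ref{Qlow}) is not an eigenvalue. So $Q$ is a bijection of $\CS(\R^d)$, and so is $Q^*$.

Take $T=R$. By the choice of $\Lambda$, $\Re\sca{Qv}{v}\leq-M\|v\|^2$ on $E$. Hence $\|R|_E\|\leq1/M$.

For a lower bound, let $v\in E$ be a unit vector maximizing $\sca{A_0v}{v}$, and let $\Pi^\perp$ be the orthogonal projection onto $E$. Then $\Pi^\perp A_0v=v$. Since $Qv\in E$, we get $Qv=-Mv+i\Pi^\perp Bv$. By (\ref{Qlow}),
\[
\|Qv\|\leq M+M_0+C_2+4\varepsilon C_2\|Qv\|.
\]
Thus $\|Qv\|$ is bounded. Along a subsequence, $\|R|_E\|$ therefore tends to some $\rho\in\,]0,1/M]$.

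Theorem \ref{thC} and Lemma \ref{lflow} now give a nonempty set $\tilde D$ on which
\[
|\xi|^2+V_{\rm r}(x)=1,\qquad|\eta+i(V_{\rm i}(x)-M_0)|\geq M.
\]
It is invariant under $\Xi_1=H_a$, so by (\ref{NT}) it has a point where $H_ab\neq0$. The integral curve of $\Xi_2=-(H_ab)\partial_\eta$ through this point reaches $\eta=0$. There $|V_{\rm i}(x)-M_0|\geq M$, contrary to the choice of $M$.\hfill$\square$

\section{Manifolds and eigenfunction expansions}\label{sExp}
\subsection{Operators with analytic coefficients}
We prove Theorem \ref{thB} in case (M). By Morrey's theorem \cite{Mor}, the manifold $\Omega$ embeds analytically in some $\R^n$, with coordinates $y_i$. We use the induced measure; another smooth density changes $\kappa(S)$ and $\Lambda(S)$ by bounded factors.

Let $Z_i$ be the tangential part of $\partial/\partial y_i$. Every tangent field satisfies $Z=\sum_j(Zy_j)Z_j$, and every covector satisfies $\xi=\sum_j\xi(Z_j)dy_j$. By induction on the order, $P$ is a polynomial of degree $m$ in the $Z_i$ with analytic coefficients.

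Say that a real function $f$ \emph{has degree} $\ell\geq1$ if
\[
\|Z_{i_1}\cdots Z_{i_j}f\|_\infty\leq C_3^j\,\ell(\ell+1)\cdots(\ell+j-1)\qquad\textrm{for all }j\geq0\textrm{ and all }i_1,\dots,i_j.
\]
Then $Z_if/(C_3\ell)$ has degree $\ell+1$. So the algebra $\mathcal F$ generated by these functions is stable under the $Z_i$. By the Cauchy inequalities, we can fix $C_3$ so large that $\mathcal F$ contains the $y_i$, the ${\rm div}\,Z_i$ and the coefficients of $P$.

Put $X_j=-ihZ_j$, with weight $1/m$, and define $\CP_1$ and $\CP_2$ as before, now allowing factors from $\mathcal F$. Then $\CP_1$ is stable under adjoints and $[\CP_1,\CP_1]\subset h\CP_2$. We take $h=\hbar=\Lambda^{-1/m}$ and $Q=h^mP-z$. By ellipticity with parameter (\cite{Shu}, Section 9), $Q$ and $Q^*$ are bijections of $C^\infty(\Omega)$ and satisfy (\ref{apriori}).

To the generators of Section \ref{pAlg} we add, with degree $\ell$, the multiplication by each function of degree $\ell$. The proof of Lemma \ref{lalg} is unchanged for pairs of old generators, and the new generators commute with each other. For a mixed pair, (\ref{hyp}) is trivial if $h\ell>1$. If $h\ell\leq1$, we write
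\[
[f,WR']=[f,W]R'-(WR')[f,Q']R'.
\]
For fixed $U\in\CP_1$, the commutator $[f,U]$ is a combination of a bounded number of terms $h^jg\,(Z_{i_1}\cdots Z_{i_j}f)\,W'$. Here $1\leq j\leq m$, $W'$ is a monomial, and $g$ lies in a fixed finite subset of $\mathcal F$. Hence
\[
\|[f,U]R'\|_r\leq C\sum_{j=1}^m(h\ell)^je^{r\ell}\leq C'h\ell e^{r\ell}.
\]
Taking adjoints as well, we obtain (\ref{hyp}).

In Lemma \ref{lflow}, the restriction of $\chi$ to $\mathcal F$ is the evaluation at a point $x\in\Omega$, since $\mathcal F$ is dense in $C(\Omega)$. The covector $\xi=\sum_j\psi(X_j)dy_j$ at $x$ satisfies $\xi(Z_i)=\psi(X_i)$, because $X_i=\sum_j(Z_iy_j)X_j$. So (\ref{symb}) holds with $X=(x,\xi)\in T^*\Omega$. The computation of $\delta$ applies to the functions $y_i$ and $\xi(Z_i)$, which embed $T^*\Omega$ in $\R^{2n}$, and Bony's theorem is local. Thus Lemma \ref{lflow} holds with $T^*\Omega$ in place of $\R^{2d}$. The arguments (i) and (ii) of Section \ref{pB} now apply as written.\hfill$\square$\\

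For the example $p=(1+i\gamma)|\xi|^2$, Bony's theorem shows that a trapped set is invariant under $H_{\Im p}-\gamma H_{\Re p}=|\xi|^2H_\gamma$. The integral curve of this field through a point with $\xi\neq0$ and $d\gamma\neq0$ is unbounded. So a trapped set which is not contained in the zero section yields a whole geodesic of critical points of $\gamma$. If $\gamma$ has finitely many critical points, Theorem \ref{thB}(i) applies.

\subsection{Divergence of the expansions}
We prove Corollary \ref{cor}, writing $P$ for the operator. Fix $z_0$ in its resolvent set. By ellipticity, the norms $\|(P-z_0)^jf\|$, $j\geq0$, define the topology of $\CS(\R^d)$, respectively of $C^\infty(\Omega)$.

If the conclusion fails, the Banach--Steinhaus theorem gives $j$ and $C$ such that $\|\Pi_{S_n}(P-z_0)^{-j}\|\leq C$ for all $n$. Applying $(P-z_0)^j$ on the range of $\Pi_{S_n}$, we get
\[
\kappa(S_n)\leq C(\Lambda(S_n)+|z_0|)^j.
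\]
The spectrum is discrete and the sets $S_n$ are distinct, so $\Lambda(S_n)\to+\infty$. This contradicts (\ref{main}).\hfill$\square$

\end{document}
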